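# The Bruna–Olevskii–Ulanovskii theorem for several generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruna, Olevskii and Ulanovskii proved that $L^1(\mathbb R)$ is spanned by the $\Lambda$-translates of some function if and only if $\Lambda$ has infinite completeness radius. We extend this theorem to $n$ generators. If they exist, the sumset $n\Lambda-(n-1)\Lambda$ has infinite completeness radius. This is sharp for every $n$, and the converse holds for several natural classes of sets. We also characterize, by a density, the sets for which a generic $n$-tuple generates. Finally, for $n\ge2$, no Borel condition on $\Lambda$ characterizes the existence of $n$ generators.

## 1. Introduction

All functions are complex-valued, $\tau_af(x)=f(x-a)$, and $\hat f(t)=\int f(x)e^{ixt}dx$. A family *spans* a space if its linear span is dense. A subset of $\mathbb R$ is *discrete* if it has no finite accumulation point.

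For $\Phi=(\varphi_1,\dots,\varphi_n)\in L^1(\mathbb R)^n$, let $V(\Phi,\Lambda)$ be the closed linear span of the functions $\tau_\lambda\varphi_j$, $\lambda\in\Lambda$. Put
$$G_n(\Lambda)=\{\Phi: V(\Phi,\Lambda)=L^1(\mathbb R)\}.$$
We say that $\Lambda$ *admits $n$ generators* if $G_n(\Lambda)\neq\emptyset$. Let $\nu(\Lambda)$ be the least such $n$, or $\infty$ if there is none.

Let $E(S)$ be the linear span of $e^{ist}$, $s\in S$. The completeness radius $R(S)$ is the supremum of those $\rho$ for which $E(S)$ is dense in $C[-\rho,\rho]$. It is infinite if $S$ is not discrete. For discrete $S$, the Beurling–Malliavin theorem [BM] gives $R(S)=\pi D_{BM}(S)$, where $D_{BM}$ is the Beurling–Malliavin density. One has
$$D_{BM}(S)\le D^+(S):=\limsup_{r\to\infty}\ \sup_x\frac{\#(S\cap[x,x+r])}{r}.$$
Note that $D^+(S)<\infty$ exactly when unit intervals contain boundedly many points of $S$.

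Throughout, $n\Lambda=\Lambda+\dots+\Lambda$ is the **$n$-fold sumset**, and $0\Lambda=\{0\}$.

### Previously known results

**Theorem A** (Bruna, Olevskii, Ulanovskii [BOU]). *A discrete set $\Lambda$ admits one generator if and only if $R(\Lambda)=\infty$.*

Later work concerns a single generator. Blank [Bl] extended Theorem A to non-quasianalytic Beurling algebras. For $p>2$, every unbounded set admits a generator in $L^p$ [FOSZ]. Almost integer sequences $\{m+\alpha_m\}$, $0\ne\alpha_m\to0$, admit a generator in $L^2$ by Olevskii [O]. They admit one in every $L^p$, $p>1$, by Lev and Tselishchev [LT], following Olevskii and Ulanovskii [OU] for exponentially small $\alpha_m$.

For several generators in $L^1$, the best results I know are in [BOU, §4]. The integers admit no finite number of generators, while $\{m+\alpha_m\}_{m\in\mathbb Z}$ admits two if the $\alpha_m$ are nonzero and exponentially small. I know of no earlier general criterion for $n\ge2$, and no earlier set with $2<\nu(\Lambda)<\infty$.

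### New results

**Theorem 1.** *Let $n\ge1$. If $\Lambda$ admits $n$ generators, then*
$$\text{(i)}\quad R\big(n\Lambda-(n-1)\Lambda\big)=\infty,\qquad\qquad\text{(ii)}\quad D^+(n\Lambda)=\infty .$$

For $n=1$, (i) is the condition of Theorem A. The next result shows that neither conclusion holds with $n-1$ in place of $n$, and that every number of generators is needed for some set.

**Theorem 2.** *Let $n\ge2$ and $\omega(r)\to\infty$. There is a uniformly discrete $\Lambda$ with*
$$\nu(\Lambda)=n,\qquad D^+\big((n-1)\Lambda-(n-1)\Lambda\big)=0,$$
*and $\#(\Lambda\cap[-r,r])\le\omega(r)$ for large $r$. The $n$ generators can be positive Schwartz functions.*

An *$\varepsilon$-perturbation* of $\Lambda$ is its image under an injective map that moves each point by at most $\varepsilon$. Theorem A has the following counterpart for every $n$.

**Theorem 3.** *Put $d_1=D_{BM}$, and $d_n=D^+$ for $n\ge2$. For a nonempty discrete set $\Lambda$ and $n\geq 1$, the following are equivalent:*

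- *(a) $d_n(\Lambda)=\infty$;*
- *(b) $G_n(\Lambda)$ is a dense $G_\delta$ subset of $L^1(\mathbb R)^n$;*
- *(c) $G_n(\Lambda)$ is dense in some ball;*
- *(d) for some $\varepsilon>0$, every $\varepsilon$-perturbation of $\Lambda$ admits $n$ generators.*

When $D^+(\Lambda)<\infty$, arithmetic matters. We recall some terminology.

- A set is *relatively dense* if it meets every closed interval of some fixed length.
- $\Lambda$ has *finite local complexity* (FLC) if $\Lambda-\Lambda$ is discrete.
- A nonempty set $\Lambda$ is *repetitive* if $A_F=\{x:x+F\subset\Lambda\}$ is relatively dense for every finite $F\subset\Lambda$.
- A discrete, relatively dense set is a *Meyer set* if $\Lambda-\Lambda\subset\Lambda+K$ for some finite $K$. Lattices and cut-and-project quasicrystals are examples [M].

**Theorem 4.**

- *(a) If $\Lambda\supset\{m+\alpha_m:m\ge1\}$, where $0\ne\alpha_m\to0$ at any rate, then $\nu(\Lambda)\le2$.*
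- *(b) Let $\Lambda$ be repetitive with FLC. Then $\nu(\Lambda)=\infty$ if $\Lambda$ is a Meyer set, and $\nu(\Lambda)=2$ otherwise.*
- *(c) Let $\Lambda$ be a discrete set as in (a) or (b), or a discrete set with $D^+(\Lambda)=\infty$. Then for every $n\ge1$,*
$$\Lambda\text{ admits }n\text{ generators}\iff R\big(n\Lambda-(n-1)\Lambda\big)=\infty .$$

We do not give a criterion for the mere existence of $n\ge2$ generators that is valid for all sets. The last theorem shows that no Borel criterion exists. Put
$$\Lambda_*=\{10^k-10^j+2^{-j}:0\le j<k\},$$
and give its power set $2^{\Lambda_*}$ the product topology.

**Theorem 5.** *For every $n\ge2$, the family $\{\Lambda\subset\Lambda_*:\nu(\Lambda)\le n\}$ is complete analytic, and hence not Borel. The same holds for $\{\Lambda\subset\Lambda_*:\nu(\Lambda)<\infty\}$.*

Conditions (i) and (ii) define $G_\delta$ subsets of $2^{\Lambda_*}$. Thus some hypothesis on $\Lambda$ is unavoidable in Theorem 4(c).

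## 2. Preliminaries

Let $g(x)=e^{-x^2}$. Let $W^N$ be the Sobolev space with norm $\sum_{r\le N}\|f^{(r)}\|_1$. Let $\mathcal M$ be the ring of finitely supported measures under convolution; it is an integral domain. We use Wiener's theorem: the translates of $\varphi\in L^1$ span $L^1$ if and only if $\hat\varphi$ has no zeros.

**(F1)** *The derivatives of $g$ span $L^1$. So do its translates along any bounded infinite set.*

Indeed, if $h\in L^\infty$ annihilates either family, the entire function $z\mapsto\int h(x)g(x-z)dx$ vanishes identically. Hence $h=0$.

**(F2)** *Convolution with $g$ maps $L^1$ boundedly onto a dense subspace of $W^N$, for each $N\geq0$, and of $C_0(\mathbb R)$.*

Indeed, its range contains every $f$ with $\hat f\in C_c^\infty$. In particular, if $\Phi\in G_n(\Lambda)$, the $\Lambda$-translates of the functions $g*\varphi_j$ span these spaces.

**(F3)** *Let $\mathcal A$ consist of the measures $\mu=h+z\delta_0$ such that $\hat h\in C_c^\infty$ and $\hat\mu$ has no zeros. Convolution with $\mu\in\mathcal A$ has dense range in $L^1$. If $\hat\varphi$ has no zeros, then $\mathcal A*\varphi$ is dense in $L^1$.*

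The first assertion follows as in (F2). For the second, the functions $h*\varphi$ are dense by Wiener's theorem. The curve $\hat h(\mathbb R)$ has zero area, so $z$ can be taken arbitrarily small.

**(F4) Divided differences.** Given real nodes $x_0,\dots,x_r$, push the normalized Lebesgue measure on the simplex $\{\theta_i\ge0,\ \sum\theta_i=1\}$ forward under $\theta\mapsto\sum\theta_ix_i$. Let $\Delta[x_0,\dots,x_r]$ be the $r$-th distributional derivative of this probability measure.

By the Hermite–Genocchi formula [dB], this distribution is $(-1)^rr!$ times the divided difference functional at these nodes. It is therefore supported on the nodes, even when some coincide.

The distributions $\Delta[x_0,\dots,x_r]$, $0\le r<m$, are linearly independent, as testing on monomials shows. For distinct nodes, they form a basis of the measures on $\{x_0,\dots,x_{m-1}\}$.

For $h\in W^r$, the function $\Delta[x_0,\dots,x_r]*h$ is an average of translates of $h^{(r)}$. Its $L^1$ norm is at most $\|h^{(r)}\|_1$. It depends continuously in $L^1$ on the nodes, and equals $h^{(r)}$ when all nodes are $0$.

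**(F5) Ingham's inequalities** [I]. *Suppose distinct points of $\Sigma$ are at least $\gamma>0$ apart, and $I$ is a bounded interval longer than $2\pi/\gamma$. Then on $E(\Sigma)$ the $L^2(I)$ norm is equivalent to the $\ell^2$ norm of the coefficients.*

## 3. Proof of Theorem 1

Both parts use the fact that a $k\times k$ determinant with entries in $E(\Lambda)$ belongs to $E(k\Lambda)$. Fix $\Phi\in G_n(\Lambda)$ and $\lambda\in\Lambda$.

### Proof of (i)

Put $\Sigma=(n-1)\Lambda$ and $S=n\Lambda-\Sigma$, and suppose $R(S)<\infty$. Then $S$ is discrete. Since $\lambda+\Sigma-\Sigma\subset S$, the set $\Sigma$ is uniformly discrete.

Some nonzero compactly supported measure annihilates $E(S)$. Smoothing it gives a continuous function $\alpha\ne0$, supported in some $[-L,L]$, with
$$\int\alpha Q=0\qquad(Q\in E(S)).$$
All translates of $\alpha$ also annihilate $E(S)$.

*Step 1: choice of target functions.* The column vector $u=(\hat\varphi_1,\dots,\hat\varphi_n)^T$ is continuous, and it is nowhere zero because $\Phi$ generates. Choose compact intervals $I_1,\dots,I_n$, long enough for (F5), such that the intervals $J_i=I_i+[-2L,2L]$ are disjoint.

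The translates of $\alpha$ span $C(I_i)$, because two nonzero compactly supported measures have nonzero convolution. A translate that does not vanish identically on $I_i$ is supported in $J_i$. Approximating $u$ on $I_i$, we obtain a continuous $\beta_i:\mathbb R\to\mathbb C^n$ with these properties:

- $\beta_i$ is supported in $J_i$;
- each component of $\beta_i$ annihilates $E(S)$;
- $w_i:=\langle\beta_i,u\rangle$ has no zeros on $I_i$.

Here $\langle a,b\rangle=\sum a_j\bar b_j$. The constants below may depend on these choices, but not on $\varepsilon$ or $P$.

*Step 2: Cramer's rule.* Let $0<\varepsilon<1$. Fourier transforms of $L^1$ functions are dense in $C_0$, so there is an $n\times n$ matrix $P$ with entries in $E(\Lambda)$ such that
$$\|(Pu)_i-\bar w_i\|_\infty<\varepsilon\qquad(1\le i\le n).$$
After adding a small multiple of $e^{i\lambda t}\,\mathrm{Id}$, we may assume that $P(0)$ is invertible.

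Let $\Theta=\det P\in E(n\Lambda)$, and let $v_1,\dots,v_n$ be the columns of the adjugate of $P$ (for $n=1$, $v_1=1$). Their entries lie in $E(\Sigma)$, and $U=(\sum_k|v_k|^2)^{1/2}$ is not identically zero. We have $\Theta u=\sum_k(Pu)_kv_k$. Since $w_k=0$ on $J_i$ for $k\neq i$,
$$\Theta u=\bar w_iv_i+O(\varepsilon U)\quad\text{on }J_i. \tag{1}$$

*Step 3: positivity.* Fix $i$. On $J_i$ write $v_i=cu+y$, where $c$ is a scalar function and $y\perp u$ pointwise. Then $|c|+|y|=O(U)$. The components of (1) parallel and orthogonal to $u$ give
$$\Theta=\bar w_ic+O(\varepsilon U),\qquad |w_i|\,|y|=O(\varepsilon U). \tag{2}$$
Since $\langle\beta_i,v_i\rangle=\bar cw_i+\langle\beta_i,y\rangle$, it follows that
$$\Theta\,\langle\beta_i,v_i\rangle=|w_ic|^2+O(\varepsilon U^2).$$
Every component of $\Theta\,\overline{v_i}$ lies in $E(S)$, so the left side has integral zero over $J_i$. Therefore
$$\int_{J_i}|w_ic|^2\le C\varepsilon\int_{J_i}U^2 .$$
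Now $|w_i|$ is bounded below on $I_i$, and $|v_i|^2=|c|^2|u|^2+|y|^2$. Using (2) again,
$$\int_{I_i}|v_i|^2\le C\varepsilon\int_{J_i}U^2 .$$

By (F5), the $L^2$ norms over all the intervals $I_i$ and $J_i$ are equivalent on $E(\Sigma)$. Summing over $i$ gives
$$0<\int_{I_1}U^2\le C\varepsilon\int_{I_1}U^2,$$
which is false for small $\varepsilon$. ∎

### Proof of (ii)

**Lemma 6.** *Let $\Sigma\neq\emptyset$, $D^+(\Sigma)<\infty$ and $n\ge1$. There are $N$, functions $f_0,\dots,f_n\in W^N$, a number $\eta>0$ and a norm $\|\cdot\|_*$ on the finitely supported measures on $\Sigma$ with the following property. If $\|h_i-f_i\|_{W^N}<\eta$ for all $i$, then for all such measures $\mu_i$,*
$$\Big\|\sum_{i=0}^n\mu_i*h_i\Big\|_1\ge\eta\sum_{i=0}^n\|\mu_i\|_* .$$

*Proof.* Let $N$ bound the number of points of $\Sigma$ in a closed unit interval. Cut $\Sigma$ into clusters at all gaps longer than $1/N$. Each cluster has at most $N$ points and diameter less than $1$.

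Take $\chi\in C_c^\infty(-1/N,1/N)$ equal to $1$ near $0$, and distinct $\gamma_0,\dots,\gamma_n\in(0,1)$. Put
$$f_i(x)=x_+^{N+\gamma_i}\chi(x).$$

If $\kappa_i$ are finitely supported distributions, not all zero, then $\sum\kappa_i*f_i\ne0$. Indeed, let $b$ be the least point of the union of their supports. Just to the right of $b$, the sum is a nontrivial combination of the powers $(x-b)^{N+\gamma_i-r}$, $r=0,1,\dots$, whose exponents are distinct.

By (F4) and compactness, there is thus $\eta>0$ such that
$$\Big\|\sum_{i=0}^n\sum_{r<m}c_{ir}\,\Delta[x_0,\dots,x_r]*f_i\Big\|_1\ge2\eta\sum_{i,r}|c_{ir}|$$
for all $m\le N$ and all nodes in $[0,1]$. By translation, this holds for nodes in any unit interval.

On each cluster, ordered increasingly, expand $\mu$ in the basis from (F4). Let $\|\mu\|_*$ be the sum of the moduli of all the coefficients. The contributions of different clusters to $\sum\mu_i*f_i$ have disjoint supports, so
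$$\Big\|\sum\mu_i*f_i\Big\|_1\ge2\eta\sum\|\mu_i\|_* .$$
Finally, (F4) gives $\|\mu_i*(h_i-f_i)\|_1\le\|\mu_i\|_*\|h_i-f_i\|_{W^N}$. ∎

Suppose now that $D^+(n\Lambda)<\infty$, and apply the lemma to $\Sigma=n\Lambda$. By (F2), there are $\mu_{ij}\in\mathcal M$ supported on $\Lambda$ such that the functions
$$h_i=\sum_{j=1}^n\mu_{ij}*g*\varphi_j\qquad(0\le i\le n)$$
satisfy $\|h_i-f_i\|_{W^N}<\eta$.

Let $\Theta_i$ be the determinant, over $\mathcal M$, of the matrix $(\mu_{kj})$ with row $i$ deleted. It is supported on $n\Lambda$. By adding a small multiple of $\delta_\lambda$ to $\mu_{11},\dots,\mu_{nn}$, we may assume that $\Theta_0$ has nonzero total mass.

For each $j$, the sum $\sum_i(-1)^i\Theta_i*\mu_{ij}$ is a determinant with a repeated column, so it vanishes. Hence $\sum_i(-1)^i\Theta_i*h_i=0$, contrary to Lemma 6. ∎

## 4. Proof of Theorem 3

The set $G_n(\Lambda)$ is the intersection of countably many open sets of the form
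$$\mathcal O(f,\varepsilon)=\{\Phi:\operatorname{dist}(f,V(\Phi,\Lambda))<\varepsilon\}.$$
So it is always a $G_\delta$. Clearly (b) implies (c).

**The case $n=1$.** By Theorem A, each of (c) and (d) implies (a). Assume (a) and take a generator $\varphi$. By (F3), $\mathcal A*\varphi$ is a dense set of generators, which gives (b).

For (d), recall what (a) means [BOU, §3.2]. For every $d$, one of the sets $\pm\Lambda$ has more than $d|I_k|$ points in each of a sequence of disjoint intervals $I_k=(a_k,b_k)$ tending to $+\infty$, with $\sum|I_k|^2/b_k^2=\infty$. Discard the intervals of length at most $1$, whose contribution to the series is finite. Enlarge the others by $1/2$ on each side, and keep either the even-numbered or the odd-numbered ones so that the series still diverges. Every $\frac12$-perturbation then satisfies the same condition with $d/2$. Theorem A gives (d).

**The case $n\ge2$, $D^+(\Lambda)=\infty$.** For each $k$, the set $\Lambda$ contains distinct points $\lambda_k=x_{k0},x_{k1},\dots,x_{kk}$ in an interval of length $1/k$. Let $\varphi\in\mathcal A*g$ and $V_0=V(\varphi,\Lambda)$. By (F4), for fixed $r$ and $k\to\infty$,
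$$V_0\ni\Delta[x_{k0},\dots,x_{kr}]*\varphi=\tau_{\lambda_k}\big(\varphi^{(r)}+o(1)\big)\quad\text{in }L^1.$$
The derivatives of $\varphi$ span $L^1$, by (F1) and (F3). Hence
$$\operatorname{dist}(\tau_{\lambda_k}h,V_0)\to0\qquad\text{for every }h\in L^1 .$$

Given $f,h,\varphi_3,\dots,\varphi_n\in L^1$ and $\delta>0$, put
$$\Phi_k=(\varphi,\ h+\delta\tau_{-\lambda_k}f,\ \varphi_3,\dots,\varphi_n).$$
The space $V(\Phi_k,\Lambda)$ contains $V_0$ and $\tau_{\lambda_k}h+\delta f$. Thus
$$\operatorname{dist}(f,V(\Phi_k,\Lambda))\le\delta^{-1}\operatorname{dist}(\tau_{\lambda_k}h,V_0)\to0 .$$
Since $\mathcal A*g$ is dense and $\delta$ is arbitrary, each $\mathcal O(f,\varepsilon)$ is dense. Baire's theorem gives (b). Perturbations preserve discreteness and the condition $D^+=\infty$, so (d) holds as well.

**The case $n\ge2$, $D^+(\Lambda)<\infty$.** We show that (c) and (d) fail. Suppose unit intervals contain at most $N$ points of $\Lambda$. For $0<\varepsilon\le1$, some $\varepsilon$-perturbation of $\Lambda$ lies in the lattice of step $\varepsilon/N$. By Theorem 1, (d) fails.

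Apply Lemma 6 to $\Sigma=\Lambda$. By (F2), the set
$$\mathcal U=\{\Phi:\|g*\varphi_i-f_i\|_{W^N}<\eta,\ 1\le i\le n\}$$
is open and nonempty. For $\Phi\in\mathcal U$ and $\lambda\in\Lambda$, the function $\tau_\lambda f_0$ is at distance at least $\eta\|\delta_\lambda\|_*$ from $V(g*\Phi,\Lambda)$. So $\mathcal U$ misses $G_n(\Lambda)$.

Multiplication by $\delta e^{i\theta x}$, where $\delta>0$ and $\theta\in\mathbb R$, maps $G_n(\Lambda)$ onto itself. Hence all the open sets $\delta e^{i\theta x}\mathcal U$ miss $G_n(\Lambda)$.

For $\varphi\in L^1$, the Riemann–Lebesgue lemma and dominated convergence give $\|g*(e^{-i\theta x}\varphi)\|_{W^N}\to0$ as $\theta\to\infty$. Fix $\Psi\in\mathcal U$. For any $\Phi$ and $\delta>0$ we therefore have
$$\Phi+\delta e^{i\theta x}\Psi\in\delta e^{i\theta x}\mathcal U\qquad\text{for large }\theta .$$
Thus $G_n(\Lambda)$ is nowhere dense, and (c) fails. ∎

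## 5. Proof of Theorem 2

The next lemma uses one extra generator to reach translates outside $\Lambda$. Building a generator from widely separated pieces is a familiar device; see, for example, [FOSZ]. Here the other generators cancel the earlier pieces exactly.

**Lemma 7.** *Suppose $a_k+s_j\in\Lambda$ whenever $0\le j<k$. Let $\varphi_1,\dots,\varphi_m\in L^1$ and $i_k\in\{1,\dots,m\}$. Suppose that every tail of the sequence $F_k=\tau_{a_k+s_k}\varphi_{i_k}$, $k\ge1$, spans $L^1$. Then there is $\psi$ with $(\varphi_1,\dots,\varphi_m,\psi)\in G_{m+1}(\Lambda)$. If the $\varphi_i$ are positive Schwartz functions, $\psi$ can be one too.*

*Proof.* There are $\eta_k>0$ such that every sequence $F_k'$ with $\|F'_k-F_k\|_1\le\eta_k$ spans $L^1$. To see this, take a dense sequence $(f_l)$ in $L^1$. Approximate $f_l$ within $1/l$ by a finite combination of the $F_k$, using disjoint sets of indices for different $l$. Then choose the $\eta_k$ so that the $l$-th combination changes by less than $1/l$.

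Choose $\varepsilon_k>0$ decreasing so fast that $\max_i\|\varphi_i\|_1\sum_{j>k}\varepsilon_j\le\varepsilon_k\eta_k$, and put
$$\psi=\sum_{j\ge1}\varepsilon_j\,\tau_{s_j-s_0}\varphi_{i_j}.$$
The function
$$F_k'=\varepsilon_k^{-1}\Big(\tau_{a_k+s_0}\psi-\sum_{1\le j<k}\varepsilon_j\,\tau_{a_k+s_j}\varphi_{i_j}\Big)$$
is a finite combination of $\Lambda$-translates of $\varphi_1,\dots,\varphi_m,\psi$, and $\|F_k'-F_k\|_1\le\eta_k$. So these translates span $L^1$. For the last assertion, take the $\varepsilon_j$ small enough that the series converges in the Schwartz space. ∎

**The construction.** Fix $n\ge2$ and $B=8n^2+1$. Split $\{B,B^2,\dots\}$ into disjoint infinite sets $\mathcal P_2,\dots,\mathcal P_n$. Let $\Gamma_1$ be a countably infinite subset of $[0,\frac1{4n}]$.

Given $\Gamma_{m-1}$, where $2\le m\le n$, let $(t_k,i_k)_{k\ge0}$ list each element of $\Gamma_{m-1}\times\{1,\dots,m-1\}$ infinitely often. Choose $a_0<a_1<\cdots$ in $\mathcal P_m$, and put
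$$\Gamma_m=\{a_k-a_j+t_j:0\le j<k\}. \tag{3}$$
The dependence of $a_k$ and $t_k$ on $m$ is suppressed. Let $\Lambda=\Gamma_n$.

By (F1), $g$ is a generator for $\Gamma_1$. Lemma 7 with $s_j=t_j-a_j$ shows inductively that $\Gamma_m$ admits $m$ positive Schwartz generators.

At the last level, choose $a_k$ so large that the $k$ points in (3) with upper index $k$ exceed $r_k$. Here $r_k\ge k$ is such that $\omega\ge k^2$ on $[r_k,\infty)$. This gives the required bound on the counting function.

**The sumsets are sparse.** Let $S_m$ be the set of sums of at most $m-1$ elements of $\Gamma_m$, including the empty sum $0$. Put $H_m=S_m-S_m$, so that $H_1=\{0\}$.

Expanding (3) down to level $1$ writes an element of $H_m$ as a sum of at most $4n^2$ signed powers of $B$, plus a remainder of modulus less than $1/4$. Since $B>8n^2$, we conclude:

> $(\dagger)$ The nearest integer to an element of $H_m$ determines the net coefficient of each power of $B$ in any such expansion.

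In particular, the nearest integer to a point of $\Lambda$ determines $(j,k)$ in (3), and hence the point. So $\Lambda$ is uniformly discrete.

We show by induction that $H_m$ has boundedly many points in each unit interval. Let $x\in S_m$ be a sum of $r\le m-1$ terms of the form (3). Let $p_k$ and $q_k$ count the terms with upper and lower index $k$, respectively. Put $c_k=p_k-q_k$ and $c_k^-=\max(-c_k,0)$. Then
$$x=\sum_k\big(c_ka_k+c_k^-t_k\big)+\sum_k\min(p_k,q_k)\,t_k .$$
If $r\ge1$, the largest index that occurs has $p_k\ge1$ and $q_k=0$. Hence $\sum_k\min(p_k,q_k)\le r-1$. In all cases, the last sum in the display lies in $S_{m-1}$.

For $x,x'\in S_m$ we obtain
$$x-x'\in\sum_k(c_k-c_k')a_k+\sum_k\big(c_k^--(c_k')^-\big)t_k+H_{m-1}.$$
By $(\dagger)$, the nearest integer to $x-x'$ determines the numbers $e_k=c_k-c_k'$, and $\sum|e_k|\le4n$. Also $|c_k^--(c_k')^-|\le|e_k|$. So the second sum takes at most $\prod_k(2|e_k|+1)\le3^{4n}$ values. The points of $H_m$ with a given nearest integer therefore lie in at most $3^{4n}$ translates of $H_{m-1}$. This completes the induction.

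The nearest integers to points of $H_n$ occupy at most $(2l+1)^{4n^2}$ residue classes modulo $B^l$. Thus every interval of length $B^l$ contains $O(l^{4n^2})$ points of $H_n$, and $D^+(H_n)=0$.

Both $(n-1)\Lambda-(n-1)\Lambda$ and $(n-1)\Lambda$ lie in $H_n$. By Theorem 1(ii), $\Lambda$ does not admit $n-1$ generators. Hence $\nu(\Lambda)=n$. ∎

## 6. Proof of Theorem 4

### (a) Almost integer sequences

We combine the cancellation in Lemma 7 with an induction on the order of a Taylor expansion, as in [BOU, §4].

Let $\varepsilon_k=2^{-k^2}$, and let $(t_k)_{k\ge1}$ list every integer infinitely often. Put $s_0=0$. Given $s_0,\dots,s_{k-1}$, choose an integer $a_k$ so large that
$$a_k+s_j\ge1,\qquad|\alpha_{a_k+s_j}|\le\varepsilon_k/k\qquad(0\le j<k), \tag{4}$$
and put $s_k=t_k-a_k$. Let
$$\mu=\sum_{k\ge1}\varepsilon_k\delta_{s_k},\qquad V=V\big((g,\mu*g),\Lambda\big).$$

We prove by induction on $r\ge0$ that $\tau_mg^{(r)}\in V$ for all $m\in\mathbb Z$. By (F1), this implies $V=L^1$.

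Assume the assertion for all orders $l<r$, and write $h=g^{(r)}$. Since $\mu$ is a finite measure on $\mathbb Z$, we also have $\tau_m(\mu*g^{(l)})\in V$ for $l<r$. For $m\ge1$ put
$$h_m=\frac{r!}{(-\alpha_m)^r}\Big(\tau_{\alpha_m}g-\sum_{l<r}\frac{(-\alpha_m)^l}{l!}g^{(l)}\Big).$$
Both $\tau_mh_m$ and $\tau_m(\mu*h_m)$ lie in $V$. Taylor's formula gives $\|h_m-h\|_1\le C_r|\alpha_m|$. As $\mu$ has mass less than $1$,
$$\operatorname{dist}(\tau_mh,V)\le C_r|\alpha_m|,\qquad\operatorname{dist}(\tau_m(\mu*h),V)\le C_r|\alpha_m|. \tag{5}$$

Now
$$\varepsilon_k\tau_{t_k}h=\tau_{a_k}(\mu*h)-\sum_{j\ge1,\ j\ne k}\varepsilon_j\tau_{a_k+s_j}h .$$
By (4) and (5),
$$\operatorname{dist}(\tau_{t_k}h,V)\le\frac{2C_r}{k}+\frac{\|h\|_1}{\varepsilon_k}\sum_{j>k}\varepsilon_j\longrightarrow0 .$$
Each integer occurs infinitely often among the $t_k$, so the induction is complete. ∎

### (b) Repetitive sets

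By FLC, $\Lambda$ is uniformly discrete, so $\nu(\Lambda)\ge2$.

Suppose first that $\Lambda-\Lambda\subset\Lambda+K$ with $K$ finite. By symmetry, $\Lambda-\Lambda\subset-\Lambda-K$. Hence
$$\Lambda+(\Lambda-\Lambda)\subset\Lambda-\Lambda-K\subset\Lambda+K-K .$$
By iteration, $n\Lambda-(n-1)\Lambda$ lies in finitely many translates of $\Lambda$. It therefore has finite completeness radius for every $n$, and Theorem 1 gives $\nu(\Lambda)=\infty$.

Now suppose $\Lambda$ is not a Meyer set. By repetitivity, it meets every closed interval of some length $L$.

*Claim.* If $F\subset\mathbb R$ is finite and nonempty, and $A=A_F$ is nonempty, then $(A-A+\Lambda)\cap[0,L]$ is infinite.

Suppose this set, $K_1$, is finite. For each $x\in A-A$ there is $\lambda\in\Lambda$ with $x+\lambda\in[0,L]$. Thus $A-A\subset K_1-\Lambda$. The set $A$ is relatively dense by repetitivity, and it lies in a translate of $\Lambda$. By FLC, $\Lambda\subset A+K_2$ for some finite $K_2$. Hence
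$$\Lambda-\Lambda\subset K_1+K_2-K_2-\Lambda .$$
Changing signs shows that $\Lambda$ is a Meyer set. This contradiction proves the claim.

Put $s_0=0$, and suppose $F=\{s_0,\dots,s_{k-1}\}$ has $A_F\ne\emptyset$. By the claim, there are $a_k,b_k\in A_F$ and $\lambda_k\in\Lambda$ such that
$$t_k=a_k-b_k+\lambda_k\in[0,L]$$
differs from all earlier $t_j$. Put $s_k=\lambda_k-b_k$. Then $b_k\in A_{F\cup\{s_k\}}$, so the construction continues.

We have $a_k+s_j\in\Lambda$ for $j<k$, and the numbers $a_k+s_k=t_k$ are distinct and bounded. By (F1) and Lemma 7 with $\varphi_1=g$, we get $\nu(\Lambda)\le2$. ∎

### (c) The equivalence

For $n=1$ this is Theorem A. Let $n\ge2$. For the Meyer sets in (b), both sides were just shown to be false. In all other cases $\nu(\Lambda)\le2$, by (a), (b) or Theorem 3. Then both sides are true, by Theorem 1. ∎

## 7. Proof of Theorem 5

The following obstruction uses Beurling's method of weak limits of translates.

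**Lemma 8.** *Suppose $\Lambda$ has FLC and satisfies*

> $(*)$ *whenever $|x_k|\to\infty$, only finitely many $y$ satisfy $x_k+y\in\Lambda$ for all large $k$.*

*Then $\nu(\Lambda)=\infty$.*

*Proof.* Suppose $\Phi\in G_n(\Lambda)$, and put $\psi_j=g*\varphi_j$. The $\Lambda$-translates of these functions span $C_0$, and
$$\sum_{m\in\mathbb Z}\ \sup_{[m,m+1]}|\psi_j|<\infty. \tag{6}$$

*Step 1: independent generators.* Renumber so that $\psi_1,\dots,\psi_r$ is a maximal subfamily that is linearly independent over $\mathcal M$. Since $\mathcal M$ is an integral domain, there are $0\ne\mu\in\mathcal M$ and a finite set $F$ such that every $\mu*\psi_j$ is a linear combination of $F$-translates of $\psi_1,\dots,\psi_r$.

The set $\Sigma=\Lambda+F$ has FLC, so it is uniformly discrete. By (6), the operator
$$T:c_0(\Sigma;\mathbb C^r)\to C_0(\mathbb R),\qquad Tc=\sum_{\sigma\in\Sigma}\sum_{i\le r}c_i(\sigma)\tau_\sigma\psi_i,$$
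is bounded. The closure of its range contains $\mu*C_0$. In particular, it contains all translates of $f=\mu*g\ne0$.

*Step 2: the geometry of $\Sigma$.* The set $\Sigma$ also satisfies $(*)$. Otherwise, take distinct $y_1,y_2,\dots$ witnessing the failure. Along a diagonal subsequence there are $z_l\in F$ such that, for each $l$, we have $x_k+y_l-z_l\in\Lambda$ for large $k$. Infinitely many of the points $y_l-z_l$ are distinct, contrary to $(*)$ for $\Lambda$.

Moreover, $\Sigma$ is not relatively dense. If it were, choose $x_k\in\Sigma$ tending to infinity such that the indicators of $\Sigma-x_k$ converge pointwise on the discrete set $\Sigma-\Sigma$. The limit would be the indicator of a relatively dense set, contrary to $(*)$.

*Step 3: $T$ has closed range.* We claim that for some $\rho$, $T$ is bounded below on the sequences supported outside $[-\rho,\rho]$. If not, there are $c^{(k)}$ and $x_k\in\Sigma$ with
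$$|x_k|\to\infty,\qquad\|c^{(k)}\|_\infty=|c^{(k)}(x_k)|=1,\qquad\|Tc^{(k)}\|_\infty\to0 .$$
Extend $c^{(k)}$ by zero off $\Sigma$. The functions $y\mapsto c^{(k)}(x_k+y)$ are supported in the discrete set $\Sigma-\Sigma$. Along a subsequence they converge pointwise to some $b$ with $|b(0)|=1$. By $(*)$, $b$ has finite support.

By (6) and the uniform discreteness of $\Sigma$, for fixed $x$ the tails of the series for $(Tc^{(k)})(x+x_k)$ are small uniformly in $k$. Passing to the limit gives
$$\sum_y\sum_{i\le r}b_i(y)\,\tau_y\psi_i=0 .$$
This contradicts independence over $\mathcal M$ and proves the claim. The range of $T$ is therefore the sum of a closed subspace and a finite-dimensional one, so it is closed.

*Step 4: the contradiction.* By the open mapping theorem, every translate of $f$ equals $Tc$ for some $c$ with $\|c\|_\infty\le C$, where $C$ does not depend on the translate. Evaluating all these translates at a point $z$ gives
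$$\|f\|_\infty\le C\sum_{\sigma\in\Sigma}\sum_{i\le r}|\psi_i(z-\sigma)|\qquad(z\in\mathbb R).$$
By Step 2, we can let $\operatorname{dist}(z,\Sigma)\to\infty$. The right side then tends to zero by (6), although $f\ne0$. ∎

**Proof of Theorem 5.** The set of pairs $(\Lambda,\Phi)$ with $\Phi\in G_n(\Lambda)$ is a $G_\delta$ in $2^{\Lambda_*}\times L^1(\mathbb R)^n$. So the families in the theorem are analytic.

A *tree* is a set of finite sequences of natural numbers that is closed under taking initial segments. The trees with an infinite branch form a complete analytic set [K, 27.1]. It thus suffices to construct a continuous map $\mathcal T\mapsto\Lambda_{\mathcal T}\subset\Lambda_*$ such that $\nu(\Lambda_{\mathcal T})\le2$ if $\mathcal T$ has an infinite branch, and $\nu(\Lambda_{\mathcal T})=\infty$ otherwise.

Write $s_j=2^{-j}-10^j$, and $\lambda_{j,k}=10^k+s_j$ for $j<k$. Then
$$|\lambda_{j,k}-\lambda_{j',k'}|\ge\tfrac12\,10^k\quad(k'<k),\qquad|\lambda_{j,k}-\lambda_{j',k}|=|s_j-s_{j'}|\ge\tfrac12\,10^j\quad(j'<j). \tag{7}$$
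Hence $\Lambda_*$ and all its subsets have FLC.

Enumerate the finite sequences of natural numbers as $\sigma_0,\sigma_1,\dots$, so that each comes after its proper initial segments. Put
$$\Lambda_{\mathcal T}=\{\lambda_{j,k}:\ \sigma_k\in\mathcal T,\ \sigma_j\text{ is a proper initial segment of }\sigma_k\}.$$
This depends continuously on $\mathcal T$.

Suppose $\mathcal T$ has an infinite branch $\sigma_{k_0},\sigma_{k_1},\dots$. Then $10^{k_q}+s_{k_p}\in\Lambda_{\mathcal T}$ for $p<q$. The numbers $10^{k_q}+s_{k_q}=2^{-k_q}$ are distinct and bounded. By (F1) and Lemma 7, $\nu(\Lambda_{\mathcal T})\le2$.

Conversely, suppose $\nu(\Lambda_{\mathcal T})<\infty$. By Lemma 8, there are $|x_m|\to\infty$ and distinct $y_1,y_2,\dots$ such that, for each $l$ and all large $m$,
$$x_m+y_l=\lambda_{j(m,l),\,k(m,l)}\in\Lambda_{\mathcal T}.$$
Here $k(m,l)\to\infty$ as $m\to\infty$. For $l\ne l'$, the difference of the two corresponding points is the constant $y_l-y_{l'}$. By (7), $k(m,l)=k(m,l')$ for large $m$, and $j(m,l)$ is bounded in $m$.

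Pass to a diagonal subsequence along which each $j(m,l)$ is eventually a constant $j_l$. The $j_l$ are distinct, and any two of the sequences $\sigma_{j_l}$ are initial segments of a common element of $\mathcal T$. They form an infinite chain in $\mathcal T$, so $\mathcal T$ has an infinite branch. ∎
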